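\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bn}{\mathbf n}
\newcommand{\dimH}{\dim_{\rm H}}
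\DeclareMathOperator{\inter}{int}

\title[Shadows of the random Menger sponge]{Shadows of the random Menger sponge and slices of sponges in irrational directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We project the random Menger sponge onto a plane and find, for every irrational direction, the critical probability above which the shadow has positive area. It equals $9/20$, the value at which the sponge has dimension two, exactly when the coordinates of the direction are rationally independent. For the other irrational directions it is three times the critical probability of a rational projection to a line.

This is a case of a theorem on coin tossing sponges in any dimension and codimension. Under a double covering condition we also obtain the sharp threshold for interior points. The main tool is an exact formula for the dimension of every linear image of every ergodic $\times L$-invariant measure on $\T^d$. It also yields the maximal dimension of the slices of every closed $\times L$-invariant set in every direction. No Diophantine condition is needed.
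\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brief summary}
The Menger sponge $\cM$ is generated by $20$ of the $27$ triadic subcubes of $[0,1]^3$. Toss a coin for every cube in its construction, and with probability $1-p$ delete that cube with all its descendants. What remains is the random Menger sponge $\cM_p$, an instance of the percolation on self-similar sets of Falconer and Jin \cite{FJ}. When it is not empty, its dimension is almost surely $\log_3(20p)$.

Simon and Orgov\'anyi \cite{SO} studied the projections of $\cM_p$ to lines. They proved that all of them contain intervals for $p>1/4$. They also proved that each rational projection has length zero for some $p>3/20$, although $\cM_p$ then has dimension greater than one. For rational projections the threshold for positive measure was later expressed by a Lyapunov exponent, under mild assumptions on the associated matrices \cite{OS}. This line of work goes back to \cite{DG,FG} for coordinate projections, and to \cite{RS,SV14} for sufficient conditions valid in all directions.

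The theorems of Marstrand and Mattila \cite{Mat} say that almost no direction is exceptional in this way, but they do not identify a single good direction. For deterministic planar self-similar sets, the exceptional directions form a set of dimension zero \cite{SS}. For self-similar sets with dense rotations in $\R^d$, $d\ge3$, there are none \cite{JS}. Both results rest on absolute continuity of projected measures. For sponges that route cannot reach all irrational directions, since the natural measure of the Sierpi\'nski carpet already has singular projections in a residual set of directions \cite{SV19}.

In this paper we develop a different method, which works for projections of any rank. It gives the complete list of exceptional directions for the \emph{shadows} of $\cM_p$, that is, its orthogonal projections onto planes.

\subsection{The shadows of $\cM_p$ at a glance}
The table shows the critical probability for positive area of the shadow along a vector $v$. We write $p_c(\bn^\perp)$ for the critical probability for positive length of the image of $\cM_p$ under $x\mapsto\bn\cdot x$. A direction is rational if it contains a non-zero integer vector, and irrational otherwise.

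\begin{center}
\begin{tabular}{ll}
\toprule
direction of $v$ & critical probability\\
\midrule
coordinates independent over $\Q$ & $9/20$\\
irrational, orthogonal to $\bn\in\Z^3\setminus\{0\}$ & $3p_c(\bn^\perp)>9/20$\\
\quad for instance $\bn=(0,0,1)$ & $3\cdot256^{-1/3}=0.4724\dots$\\
rational & greater than $9/20$\\
\bottomrule
\end{tabular}
\end{center}

So the exceptional directions fill a countable union of great circles. Uncountably many of them have a range of $p$ in which the shadow has positive area and empty interior (Example \ref{ex:horizontal}).

\subsection{Notations}
Fix an integer $L\ge2$. All logarithms and entropies are in base $L$. For a word $w=w_1\dots w_n$ of integer vectors put
\[
S(w):=\sum_{j=1}^n w_jL^{n-j}.
\]
Let $\cD\subset\{0,\dots,L-1\}^d$ have $M\ge2$ elements, and let $\cD_n:=\{S(w):w\in\cD^n\}$. The \emph{level $n$ cubes} are $L^{-n}(S+[0,1]^d)$ with $S\in\cD_n$. The \emph{sponge} $\Lambda$ consists of the points that lie in a level $n$ cube for every $n$. Its dimension is $s:=\log M$.

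\begin{definition}[Coin tossing sponge]
Let $1/M<p<1$. Mark each cube of each level $n\ge1$ independently with probability $p$. A cube is \emph{retained} if it and all its ancestors of positive level are marked. The set $\Lambda_p$ consists of the points that lie in a retained cube of every level.
\end{definition}

For $\cM_p$ we have $L=d=3$, and $\cD$ consists of the digits with at most one coordinate equal to $1$.

Throughout, $\pi:\R^d\to\R^k$ is a surjective linear map, $1\le k<d$, and $V:=\ker\pi$. A subspace is \emph{rational} if it is spanned by integer vectors. Let $\widehat V$ be the smallest rational subspace containing $V$, and put
\[
r:=\dim\pi\widehat V=\dim\widehat V-\dim V.
\]

\begin{definition}
We call $V$ \emph{regular} if $\dim\pi W\ge r$ for every rational subspace $W$ with $W\cap V\ne\{0\}$. We call $V$ \emph{totally irrational} if it is regular and $\widehat V=\R^d$.
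\end{definition}

Every line is regular. The subspaces that are not totally irrational lie in a countable union of proper subvarieties of the Grassmannian.

For a subspace $U$, define the \emph{typical slice dimension} and the \emph{critical probability} by
\[
\lambda(U):=\operatorname*{ess\,sup}_{z\in U^\perp}\dimH\big(\Lambda\cap(z+U)\big),\qquad p_c(U):=L^{-\lambda(U)},
\]
where $\dimH\emptyset=0$. In particular $p_c(\R^d)=1/M$. The name is justified by the following standard fact, whose proof we recall in Section \ref{sec:prelim}.

\begin{fact}\label{fact:pc}
If $p<p_c(V)$, then $\pi\Lambda_p$ has Lebesgue measure zero almost surely. If $p>p_c(V)$, then it has positive measure almost surely conditioned on non-extinction.
\end{fact}

The difficulty is to find $\lambda(V)$ for irrational $V$. We need one deterministic hypothesis, modelled on the recurrent compact sets of Moreira and Yoccoz \cite{MY} and on Condition A of Rams and Simon \cite{RS}. It involves neither $p$ nor a growth rate.

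\begin{definition}\label{def:rec}
A \emph{cluster} is a finite set $F\subset\Z^d$ with $0\in F$, a translate of which is contained in some $\cD_i$. Given $F$, put
\[
\cS_n:=\{S\in\Z^d:S+F\subset L^nF+\cD_n\}.
\]
A non-empty compact set $C\subset\R^k$ is \emph{recurrent} for $\pi$ if, for some cluster and some $\ell\ge1$, every $x\in C$ has an $S\in\cS_\ell$ with
\begin{equation}\label{eq:rec}
L^\ell x-\pi S\in\inter C.
\end{equation}
It is \emph{doubly recurrent} if, for some $\ell$, every $x\in C$ has two different $S\in\cD_\ell$ satisfying \eqref{eq:rec}.
\end{definition}

For $F=\{0\}$ we have $\cS_n=\cD_n$, and recurrence says that $C$ is covered by the interiors of its level $\ell$ copies. Clusters allow several adjacent cubes to act together.

\subsection{Results}
\begin{theorem}\label{thm:measure}
Suppose that $V$ is regular and that $\pi$ has a recurrent set. Then
\[
\lambda(V)=\max\{0,\lambda(\widehat V)-r\},\qquad\text{that is,}\qquad p_c(V)=\min\{1,L^rp_c(\widehat V)\}.
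\]
In particular, if $V$ is totally irrational and $p>L^k/M$, then $\pi\Lambda_p$ has positive measure almost surely conditioned on non-extinction.
\end{theorem}

The bound $L^k/M$ is sharp, because $\dimH\Lambda_p<k$ below it.

\begin{theorem}\label{thm:interior}
Suppose that $V$ is totally irrational and that $C$ is doubly recurrent for $\pi$. Then
\[
\dimH(\Lambda\cap\pi^{-1}x)=s-k\quad\text{for every }x\in C.
\]
If $p>L^k/M$, then almost surely conditioned on non-extinction $\pi\Lambda_p$ has non-empty interior, simultaneously for all $\pi$ with these two properties.
\end{theorem}

The Appendix shows that a doubly recurrent set exists for every totally irrational $V$ when the sponge contains the $k$-dimensional faces of the unit cube.

Both theorems rest on the next two deterministic results. These hold for every $\pi$, with no hypothesis of regularity or recurrence. Let $T(x)=Lx$ on $\T^d$. For a $T$-invariant probability measure $\mu$ and a rational subspace $W$, let $h_W(\mu)$ be the entropy of the image of $\mu$ on the factor torus $\R^d/(W+\Z^d)$.

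\begin{theorem}\label{thm:invmeas}
Let $\mu$ be an ergodic $T$-invariant probability measure, viewed on $[0,1)^d$. Then
\[
\dim\pi\mu=\min_{W\text{ rational}}\big\{\dim\pi W+h_W(\mu)\big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:invset}
Let $E\subset[0,1]^d$ be the preimage of a non-empty closed $T$-invariant subset of $\T^d$. For a subspace $U$ put $\sigma_E(U):=\sup_z\dimH(E\cap(z+U))$. This number does not change if Hausdorff dimension is replaced by upper box dimension, and
\[
\sigma_E(V)=\max_{W\text{ rational}}\big\{\sigma_E(W)-\dim\pi W\big\}.
\]
In particular, $\sigma_E(V)=\max\{0,\dimH E-k\}$ if $V$ is totally irrational.
\end{theorem}

For $d=2$ these two theorems follow from the work of Hochman \cite{Ho14}, Shmerkin \cite{Sh}, and Jordan and Rapaport \cite{JR}; see also \cite{PSSW,Wu}. For Bernoulli measures and $k=1$, Theorem \ref{thm:invmeas} is covered by the recent solution of the exact overlaps conjecture \cite{OA}; see \cite{Ra22} for algebraic contractions and \cite{Ra26} for the history. In higher rank, the dimension formulas of \cite{Ho15,CS} assume exponential separation and the absence of saturated subspaces, and \cite{Ra26} requires different contraction ratios in different coordinates. Our proof does not use an inverse theorem.

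Here is the precise result for the Menger sponge.

\begin{theorem}\label{thm:menger}
Let $\Lambda=\cM$ and $V=\R v$.
\begin{enumerate}
\item If the coordinates of $v$ are independent over $\Q$, then $p_c(V)=9/20$.
\item If $v$ is irrational and orthogonal to $\bn\in\Z^3\setminus\{0\}$, then $p_c(V)=3p_c(\bn^\perp)$.
\item If the coordinates of $v$ are dependent over $\Q$, then $p_c(V)>9/20$.
\end{enumerate}
\end{theorem}

Two questions are not settled here. We do not know whether recurrence can be omitted from Theorem \ref{thm:measure}. Also, for the shadows of $\cM$ we verify recurrence but not double recurrence. So we do not decide whether the shadows in part (1) always have interior points when $p>9/20$.

\subsubsection{The organization of the rest of the paper}
Section \ref{sec:menger} derives Theorem \ref{thm:menger} from Theorem \ref{thm:measure}. Section \ref{sec:coin} proves Theorems \ref{thm:measure} and \ref{thm:interior}, by a betting argument that turns an upper bound for slices into a lower bound. Section \ref{sec:inv}, which is independent of Sections \ref{sec:menger} and \ref{sec:coin}, proves that upper bound together with Theorems \ref{thm:invmeas} and \ref{thm:invset}. The Appendix gives examples for Theorem \ref{thm:interior}.

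\section{Menger sponge}\label{sec:menger}

The Menger sponge contains the product of two middle third Cantor sets and an interval. The next lemma is the classical thickness argument of Newhouse for these two Cantor sets, written in terms of digits.

\begin{lemma}\label{lem:mengerrec}
If $v$ is irrational, then a projection with kernel $\R v$ has a recurrent set.
\end{lemma}

\begin{proof}
Two non-zero coordinates of $v$ have irrational ratio. After a symmetry of the cube and a linear change of coordinates in the plane,
\[
\pi(x)=(x_1+\alpha x_2,\ x_3+\theta x_2),
\]
where $\alpha>1$ is irrational. Write $\alpha=3^j\alpha'$ with $j\ge0$ and $1<\alpha'<3$.

Let $I_0:=[\delta,1+\alpha'-\delta]$. The gaps between the numbers $0,2,2\alpha',2+2\alpha'$ are shorter than $1+\alpha'$. So for small $\delta>0$ the translates of $\inter I_0$ by these four numbers cover $3I_0$. Let $B$ be the set of integers $\sum_{i<j}b_i3^i$ with $b_i\in\{0,2\}$, and put $I:=I_0+\alpha'B$.

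Take $y=y_0+\alpha'b\in I$. Choose $a_1,a'\in\{0,2\}$ with $3y_0-a_1-\alpha'a'\in\inter I_0$. Write $3b+a'=3^ja_2+b'$ with $a_2\in\{0,2\}$ and $b'\in B$. Then
\[
3y-a_1-\alpha a_2=(3y_0-a_1-\alpha'a')+\alpha'b'\in\inter I.
\]
Fix an integer $R\ge4+2|\theta|$. For every $y'\in[-1,1]$ there is an integer $a_3\in[-R,R]$ with $|3y'-a_3-\theta a_2|\le1/2$. Thus $C:=I\times[-1,1]$ satisfies \eqref{eq:rec} with $\ell=1$ and $S=(a_1,a_2,a_3)$.

Finally, $F:=\{0\}^2\times\{-R,\dots,R\}$ is a cluster, because $\cD_i\supset\{0\}^2\times\{0,\dots,3^i-1\}$. Since $\cD\supset\{0,2\}^2\times\{0,1,2\}$, we have $S+F\subset3F+\cD$. So $S\in\cS_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:menger} assuming Theorem \ref{thm:measure}]
Lines are regular, so Theorem \ref{thm:measure} applies to every irrational $v$. In case (1) we have $\widehat V=\R^3$ and $r=2$. In case (2) we have $\widehat V=\bn^\perp$ and $r=1$, and $p_c(\bn^\perp)\le1/4$ by the result of \cite{SO} quoted above. This proves (1) and (2).

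Part (3) comes from the singularity of rational projections, as in \cite{SO}. We give a direct proof. Let $v\perp\bn\in\Z^3\setminus\{0\}$, let $\chi$ be the standard character of $\R/\Z$, and put
\[
\Phi_n(x):=\sum_{j=0}^{n-1}\chi(3^j\bn\cdot x).
\]
If $Y\in\cM$ has independent uniform digits, then $\EE\Phi_n(Y)=n\beta$, where
\[
\beta=\prod_{j\ge1}\frac1{20}\sum_{a\in\cD}\chi(3^{-j}\bn\cdot a).
\]
The number of terms in a vanishing sum of $3^j$-th roots of unity is divisible by $3$, so no factor is zero. The product converges absolutely, and hence $\beta\ne0$.

The function $\Phi_n$ varies by $O(1)$ on a level $n$ cube, and it changes by $O(1)$ when one digit is changed. Call a level $n$ cube \emph{atypical} if $|\Phi_n|\le n|\beta|/2$ at one of its points. By the Azuma--Hoeffding inequality there are $O(20^ne^{-cn})$ atypical cubes, for some $c>0$.

The function $\Phi_n$ is constant on lines parallel to $v$, and by the ergodic theorem $\Phi_n/n\to0$ on almost every such line. So almost every line meets only atypical cubes from some level on. By Fatou's lemma, the expected area of the shadow is at most a constant times $\liminf_n(20p/9)^ne^{-cn}$. This is zero for $p<9e^c/20$.
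\end{proof}

\begin{example}\label{ex:horizontal}
Let $v$ be irrational and horizontal. The section of $\cM$ at height $y$ is a Moran set. Each square has $4$ or $8$ children, according as the corresponding ternary digit of $y$ is $1$ or not. So for $\bn=(0,0,1)$ we get $p_c(\bn^\perp)=(8\cdot4\cdot8)^{-1/3}$, and $p_c(V)=3\cdot256^{-1/3}$.

If the digits of $y$ are eventually $1$, the section meets $O(4^n)$ level $n$ cubes. For $p<3/4$, the section of $\cM_p$ at this height therefore has length zero almost surely. These heights form a countable dense set. Hence for $3\cdot256^{-1/3}<p<3/4$ the shadow has positive area and empty interior, almost surely conditioned on non-extinction.
\end{example}

\section{Coin tossing sponges}\label{sec:coin}

In this section we assume Theorem \ref{thm:invset} and the following bound, in which the weights may change arbitrarily from one level to the next.

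\begin{proposition}\label{prop:moran}
Let $V$ be regular, let $N\ge2$ be an integer, and let $B\subset\R^k$ be bounded. Let $\cS\subset\Z^d$ have at most $f$ elements in each residue class modulo $N$. Then the following holds for all large $n$. If $y\in\R^k$ and $q_1,\dots,q_n:\cS\to[0,1]$ satisfy $\sum_Sq_j(S)\le N^r$, then
\[
\sum q_1(S_1)\cdots q_n(S_n)\le(3f)^n,
\]
where the sum is over the sequences with $\pi\big(\sum_jS_jN^{n-j}\big)\in y+B$.
\end{proposition}

\subsection{Preliminaries}\label{sec:prelim}

\begin{proof}[Proof of Fact \ref{fact:pc}]
By the theorem of Hawkes and Lyons \cite{Ha,Ly}, a compact set $A\subset\Lambda$ meets $\Lambda_p$ with positive probability if $\dimH A>-\log p$, and with probability zero if $\dimH A<-\log p$. Apply this to the slices and use Fubini's theorem. This gives the first assertion, and the second with positive probability. On non-extinction the number of retained level $n$ cubes tends to infinity almost surely. These cubes carry independent copies of $\Lambda_p$, so positive probability improves to probability one.
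\end{proof}

Inside each slice parallel to $\widehat V$, the slicing inequality \cite[Theorem 7.7]{Mat} and Fubini's theorem give
\begin{equation}\label{eq:upper}
\lambda(V)\le\max\{0,\lambda(\widehat V)-r\}.
\end{equation}
We may therefore assume that $r\ge1$ and
\[
t:=\lambda(\widehat V)-r>0.
\]
In Theorem \ref{thm:interior} we take $F=\{0\}$. There $r=k$ and $t=s-k$, and $t>0$ follows by comparing volumes in the double covering.

We make two normalisations. After a linear change of coordinates in $\R^k$, the first $k-r$ coordinates of $\pi$ form a map $\pi_0$ with kernel $\widehat V$ and $\pi_0\Z^d\subset\Z^{k-r}$. Next, Definition \ref{def:rec} gives $L^m\cS_n+\cS_m\subset\cS_{n+m}$. So for the deterministic arguments we may replace $L$ by a power, and assume that $\ell=1$ and that $S_*+F\subset\cD$ for some $S_*$. Then
\begin{equation}\label{eq:inS}
L\cD_n+S_*\subset\cS_{n+1}.
\end{equation}
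Put $f:=\#F$. The set $\cS_n\subset L^nF+\cD_n$ has at most $f$ elements in each class modulo $L^n$.

We use the maximum norm, and write $C^u$ for the closed $u$-neighbourhood of $C$. By compactness there is $\rho\in(0,1)$ such that $C$ contains a cube of side $\rho$, and every $x\in C^{4\rho}$ has an $S\in\cS_1$ with $Lx-\pi S\in C$. Define
\[
\cN_n(x):=\{S\in\cS_n:L^nx-\pi S\in C\},\qquad N_n(x):=\#\cN_n(x).
\]
The following properties are immediate.
\begin{enumerate}
\item[(N1)] $N_n\ge1$ on $C^{4\rho}$.
\item[(N2)] $N_{j+n}(x)\ge N_n(L^jx-\pi S)$ for $S\in\cS_j$.
\item[(N3)] If $L^nx-\pi S\in C^{4\rho}$ for $R$ different $S\in\cS_n$, then $N_{n'}(x)\ge R/f$ for all $n'>n$.
\end{enumerate}

Let $m$ be a large integer. The points of $\rho L^{-m}\Z^k$ are called \emph{grid points}. The \emph{cell} of a grid point $z$ is $z+[0,\rho L^{-m})^k$, and $\hat y$ is the grid point whose cell contains $y$. A \emph{box} is a half-open cube of the $\rho/L$-mesh that is contained in $C^{4\rho}$. We divide the grid points of a box into \emph{rows} according to their first $k-r$ coordinates. So a box has $L^{(k-r)(m-1)}$ rows, each with $L^{r(m-1)}$ points. Given $\varepsilon\in(0,t)$, a row is \emph{rich} if the average of $N_m$ on it is at least $L^{(t-\varepsilon)m}$.

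\begin{lemma}\label{lem:rich}
There is $c_1\in(0,1]$ such that, for every $\varepsilon$ and all large $m$, at least a proportion $c_1$ of the rows of each box are rich.
\end{lemma}

\begin{proof}
Let $0\le\beta<\lambda(\widehat V)$. The set $Y_\beta$ of those $y$ with $\dimH(\Lambda\cap\pi_0^{-1}y)>\beta$ has positive measure, and it contains $L^{-n}(Y_\beta+\pi_0S)$ for all $S\in\cD_n$. By the Lebesgue density theorem it has full measure in $\pi_0\Lambda$. (If $r=k$, then $\pi_0\Lambda$ is a point, of measure one.)

So for large $n$, on at least half of $\pi_0\Lambda$ in measure, the slice over $y$ meets at least $L^{(t+r-\varepsilon/2)n}$ level $n$ cubes. These cubes satisfy $\pi_0S=L^ny+O(1)$. Hence there are at least $c'L^{(k-r)n}$ integer vectors, each of which equals $\pi_0S$ for at least $c'L^{(t+r-\varepsilon/2)n}$ vectors $S\in\cD_n$. Here $c'>0$ does not depend on $\varepsilon$ or $n$.

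Let $x$ be the centre of a box. Choose $S_0\in\cN_i(x)$ and put $n:=m-i-1$. By \eqref{eq:inS}, each $S\in\cD_n$ gives a vector
\[
\widetilde S:=L^{n+1}S_0+LS+S_*\in\cS_m.
\]
Fix $w$ with $w+[0,\rho]^k\subset C$. Let $z$ be the grid point in $L^{-m}(\pi\widetilde S+w+[0,\rho)^k)$. Then $\widetilde S\in\cN_m(z)$ and $z=x+O(L^{-i})$. So $z$ lies in our box if $i$ is a large enough constant. The row of $z$ depends only on $\pi_0S$, and different values of $\pi_0S$ give different rows.

We obtain $c'L^{(k-r)n}$ rows on which the sum of $N_m$ is at least $c'L^{(t+r-\varepsilon/2)n}$. They are rich when $m$ is large.
\end{proof}

\begin{lemma}\label{lem:infinite}
We have $N_n\to\infty$ almost everywhere on $C^{4\rho}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rich} the functions $N_m$ take arbitrarily large values. So by (N3), for each $R$ there is a cube $Q$ on which $\liminf N_n\ge R$. By (N2) the same holds on $L^{-j}(Q+\pi S)$ for $S\in\cS_j$. By (N1), such a cube lies within $O(L^{-j})$ of every point of $C^{4\rho}$. Thus $\{x\in C^{4\rho}:\liminf N_n(x)<R\}$ has no density point.
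\end{proof}

\subsection{The betting process}\label{sec:bet}
We follow the cubes near a slice in stages of $m$ levels, and reweight them at each stage. If their rescaled positions are concentrated on a small set, we can bet on that set and multiply the total weight by a large constant. Proposition \ref{prop:moran} shows that this cannot happen too often. At the other stages the positions are spread out, and they then have a fair chance of growing at the full rate $t$.

Start with $\eta_0:=\delta_x$, where $x\in C^\rho$. Stage $j\ge1$ uses a grid vector $\tau_j\in[0,\rho)^k$ and a function $\phi_j\ge0$ on the grid. An atom of $\eta_{j-1}$ at $y$ is first moved to $y+\tau_j$. Put $z:=\hat y+\tau_j$. The atom is then replaced by atoms at
\[
L^m(y+\tau_j)-\pi S,\qquad S\in\cN_m(z),
\]
each carrying $\phi_j(z)/N_m(z)$ times its mass. This defines $\eta_j$. By induction all atoms lie in $C^\rho$ and all the points $z$ lie in $C^{3\rho}$. Let $\nu_j$ be the distribution of $z$ under the normalised measure $\eta_{j-1}/\|\eta_{j-1}\|$. Then
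\begin{equation}\label{eq:factor}
\|\eta_j\|=\|\eta_{j-1}\|\int\phi_j\,d\nu_j.
\end{equation}

Call a grid point of $C^{4\rho}$ \emph{active} at stage $j$ if it shares its first $k-r$ coordinates with an atom of $\nu_j$. The first $k-r$ coordinates of the atoms of $\eta_{j-1}$ are all congruent modulo $\Z^{k-r}$. So the number of active points is at most
\[
\Gamma:=c_2L^{rm},
\]
where $c_2\ge1$ does not depend on $m$. We call $\phi_j$ \emph{fair} if $\phi_j\le N_m$ on the active points and its sum over them is at most $\Gamma$.

\begin{lemma}\label{lem:fair}
Put $A:=3fc_2$. For every $m$ there is $n_0$ such that $\|\eta_n\|\le A^n$ whenever $n\ge n_0$ and $\phi_1,\dots,\phi_n$ are fair.
\end{lemma}

\begin{proof}
Let $q_j(S)$ be $1/c_2$ times the maximum of $\phi_j(z)/N_m(z)$ over the active $z$ with $S\in\cN_m(z)$, and zero if there is no such $z$. Fairness gives $q_j\le1$ and $\sum_Sq_j(S)\le L^{rm}$. A sequence $(S_1,\dots,S_n)$ of choices carries mass at most $c_2^n\prod q_j(S_j)$. Its atom lies at
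\begin{equation}\label{eq:position}
L^{nm}x_n-\pi\sum_{j\le n}S_jL^{(n-j)m},\qquad x_n:=x+\sum_{j\le n}\tau_jL^{-(j-1)m},
\end{equation}
and this point belongs to $C^\rho$. Apply Proposition \ref{prop:moran} with $N=L^m$ and $\cS=\cS_m$.
\end{proof}

We say that stage $j$ has \emph{yield} $a_j$ if $a_j\phi_j\le N_m$ on the atoms of $\nu_j$. Then each sequence of choices carries mass at most $1/(a_1\cdots a_n)$. Let $x_\infty:=\lim x_n$. Replacing $x_n$ by $x_\infty$ moves the point \eqref{eq:position} by at most $\rho$. At most $f^{n-1}$ sequences have the same sum in \eqref{eq:position}, so (N3) gives
\begin{equation}\label{eq:count}
N_{n'}(x_\infty)\ge f^{-n}\|\eta_n\|\,a_1\cdots a_n\qquad\text{for all }n'>nm.
\end{equation}

Put
\[
c:=c_1L^{-k}/4,\qquad K:=16A^2/c^2.
\]
These constants depend on neither $\varepsilon$ nor $m$. A grid point is \emph{heavy} at stage $j$ if $\nu_j(z)>K/\Gamma$. There are at most $\Gamma/K$ heavy points. The stage is \emph{crowded} if they carry at least half of $\nu_j$. Changing $\tau_j$ only translates $\nu_j$, so crowdedness does not depend on $\tau_j$.

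Since $(K/4)^{1/2}c=2A$, Lemma \ref{lem:fair} has the following consequence.

\begin{fact}\label{fact:half}
Suppose that all $\phi_j$ are fair and that all the factors $\int\phi_j\,d\nu_j$ in \eqref{eq:factor} are at least $c$. Then for $n\ge n_0$, at most $n/2$ of the first $n$ factors are $K/4$ or larger.
\end{fact}

Given a number $b$, we call a grid point $z\in C^{3\rho}$ \emph{poor} if $N_m(z)<b$. By (N3), $N_{m-1}<fb$ on the cell of a poor point. Hence
\begin{equation}\label{eq:poor}
\#\{\text{poor points}\}\le\rho^{-k}L^{km}\operatorname{Leb}\{y\in C^{4\rho}:N_{m-1}(y)<fb\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:measure}}

\begin{proposition}\label{prop:ae}
We have $\liminf_n\frac1n\log N_n\ge t$ almost everywhere on $C^{4\rho}$.
\end{proposition}

\begin{proof}
Let $g\ge0$ be the essential infimum of this lower limit on $C$. By (N1) and (N2), the lower limit is at least $g$ almost everywhere on $C^{4\rho}$. Suppose that $g<t$.

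Take a small $\varepsilon$ and put $b:=\max\{K,L^{(g-\varepsilon)m}\}$. By Lemma \ref{lem:infinite} and \eqref{eq:poor}, there are at most $\varepsilon L^{km}$ poor points when $m$ is large. On each rich row let $\psi$ be $N_m$ divided by its average on that row. Put $\psi:=0$ elsewhere. The function $\psi$ is fair at every stage, because a row that contains an active point consists of active points.

Choose the $\tau_j$ independently and uniformly among the $L^{km}$ grid vectors in $[0,\rho)^k$. Then $x_\infty$ is uniform on $x+[0,\rho]^k$. After seeing $\tau_j$, choose $\phi_j$ by the first of the following rules that applies.

\begin{center}
\small
\begin{tabular}{cllcc}
\toprule
rule & condition & $\phi_j$ & factor at least & yield\\
\midrule
1 & $\nu_j(\text{poor})>1/4$ & $1$ & $1$ & $1$\\
2 & crowded & $K\mathbf 1_{\text{heavy, not poor}}$ & $K/4$ & $b/K$\\
3 & $\int\psi\,d\nu_j\ge c$ & $\psi$ & $c$ & $L^{(t-\varepsilon)m}$\\
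4 & otherwise & $\mathbf 1_{\text{not poor}}$ & $3/4$ & $b$\\
\bottomrule
\end{tabular}
\end{center}

All four choices are fair. We estimate how often each is used. Probabilities below are conditional on the earlier stages.

We have $\EE\,\nu_j(\text{poor})\le\varepsilon$, so rule 1 has probability at most $4\varepsilon$.

Consider a stage that is not crowded. Let $G$ be the integral of $\psi\,d\nu_j$ over the points that are not heavy. Fairness of $\psi$ gives $G\le K$. For each atom $y$, the cube $\hat y+[0,\rho)^k$ contains a box. So Lemma \ref{lem:rich} gives
\[
\EE\,\psi(\hat y+\tau_j)\ge c_1L^{-k}=4c.
\]
The set of atoms that land on heavy points does not depend on $\tau_j$, and it has less than half of the mass. Therefore $\EE G\ge2c$, and $\PP(G\ge c)\ge c/K$. So at such a stage rule 3 has probability at least $c/K-4\varepsilon$.

Now use the law of large numbers for bounded martingale differences. Almost surely, rule 1 has upper frequency at most $4\varepsilon$. By Fact \ref{fact:half}, rule 2 has upper frequency at most $1/2$. Crowded stages use one of these two rules. So for small $\varepsilon$ the lower frequency of rule 3 is at least
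\[
(1/2-4\varepsilon)(c/K-4\varepsilon)\ge\kappa:=c/(4K).
\]
Inserting the yields into \eqref{eq:count}, and using $\|\eta_n\|\ge c^n$, we get almost surely
\[
\liminf_n\frac1n\log N_n(x_\infty)\ge g+\kappa(t-g)-\varepsilon-4\varepsilon g-O(1/m).
\]
The right side exceeds $g$ if $\varepsilon$ is small and $m$ is large. Finitely many cubes $x+[0,\rho]^k$ with $x\in C^\rho$ cover $C$. This contradicts the definition of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure} assuming Proposition \ref{prop:moran}]
Now put $b:=L^{(t-\varepsilon)m}$. By Proposition \ref{prop:ae} and \eqref{eq:poor}, there are again at most $\varepsilon L^{km}$ poor points for large $m$. Run the process with random $\tau_j$ and with $\phi_j=1$. It then describes one particle, which at stage $j$ chooses $S_j$ uniformly from $\cN_m(z)$. The point $\sum_jS_jL^{-jm}$ lies in $(\Lambda+F)\cap\pi^{-1}x_\infty$.

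At each stage the particle visits a poor point with conditional probability at most $\varepsilon$. So for almost every $(\tau_j)$ there is an $n_1$ for which the following event has positive probability: for every $n\ge n_1$, at most $2\varepsilon n$ of the first $n$ points visited are poor.

Restrict the law of $\sum_jS_jL^{-jm}$ to this event. For $n\ge n_1$, each initial sequence $(S_1,\dots,S_n)$ then has mass at most $b^{-(1-2\varepsilon)n}$. A ball of radius $L^{-nm}$ is reached from $O(f^n)$ initial sequences. The mass distribution principle gives
\[
\dimH\big((\Lambda+F)\cap\pi^{-1}x_\infty\big)\ge(1-2\varepsilon)(t-\varepsilon)-\frac{\log f}m .
\]
Since $x_\infty$ is uniform on a cube and $F$ is finite, $\lambda(V)$ is at least the right side. Let $m\to\infty$, then $\varepsilon\to0$, and use \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:interior}}
Here $r=k$, $t=s-k$ and $f=1$.

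\begin{proposition}\label{prop:all}
Under the assumptions of Theorem \ref{thm:interior},
\[
g_*:=\liminf_n\frac1n\log\min_{C^{4\rho}}N_n\ge s-k.
\]
\end{proposition}

\begin{proof}
By (N1) and (N2), we get the same $g_*$ if we minimise over $C$. Double recurrence gives $g_*>0$. Suppose that $g_*<t$. Take $\varepsilon<\min\{g_*,1/(4K)\}$ and $b:=L^{(t-\varepsilon)m}$. For large $m$ there are at most $\varepsilon L^{km}$ poor points, and $N_m\ge L^{(g_*-\varepsilon)m}\ge K$ on $C^{4\rho}$.

Start from any $x\in C$ and take all $\tau_j=0$, so that $x_\infty=x$. At a crowded stage put $\phi_j:=K\mathbf 1_{\text{heavy}}$. This is fair, with factor at least $K/2$ and yield $L^{(g_*-\varepsilon)m}/K$.

At any other stage put $\phi_j:=\mathbf 1_{\text{not poor}}$. The heavy points carry less than $1/2$ of $\nu_j$, and the remaining poor points carry at most $\varepsilon L^{km}K/\Gamma\le1/4$. So the factor is at least $1/4$, and the yield is $b$.

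By Fact \ref{fact:half}, for $n\ge n_0$ at least half of the first $n$ stages are of the second kind. The number $n_0$ does not depend on $x$. Hence \eqref{eq:count} gives
\[
g_*\ge\frac{g_*+t}2-\varepsilon-O(1/m),
\]
which is false for small $\varepsilon$ and large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior} assuming Theorem \ref{thm:invset} and Proposition \ref{prop:moran}]
For $b=L^{(t-\varepsilon)m}$ and large $m$ there are now no poor points. The last step of the proof of Theorem \ref{thm:measure}, with all $\tau_j=0$, shows that every slice over $C$ has dimension at least $s-k$. The opposite bound is Theorem \ref{thm:invset}, applied to the image of $\Lambda$ in $\T^d$.

The rest is the large deviation argument of \cite{FG,RS}. We return to the original base $L$. Since $pL^{s-k}>1$, there is an $m$ such that every $y\in C^{4\rho}$ has at least $4p^{-m}$ vectors $S\in\cD_m$ with $L^my-\pi S\in C$. Let $\mathcal U$ be a bounded neighbourhood of $\pi$ such that $|(\pi'-\pi)S|\le\rho$ for $\pi'\in\mathcal U$ and $S\in\cD_m$. Let $\Omega_n$ be the event that, for every $(\pi',x)\in\mathcal U\times C$, at least $2^n$ retained cubes $S\in\cD_{nm}$ have their \emph{position} $L^{nm}x-\pi'S$ in $C^{2\rho}$.

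Choose $e^{O(n)}$ pairs in $\mathcal U\times C$ so that, for every pair, all the positions at level $(n+1)m$ are within $\rho$ of those of one chosen pair. Condition on the first $nm$ levels, assume $\Omega_n$, and fix a chosen pair. For each of $2^n$ cubes provided by $\Omega_n$, count its retained descendants at level $(n+1)m$ with position in $C^\rho$. These counts are independent, bounded by $M^m$, and have mean at least $4$. By Hoeffding's inequality, their sum is below $2^{n+1}$ with probability at most $e^{-c'2^n}$, where $c'>0$. So, given $\Omega_n$ and the first $nm$ levels, $\Omega_{n+1}$ fails with probability at most $e^{O(n)-c'2^n}$.

The event $\Omega_{n_1}$ holds if all cubes of level $n_1m$ are retained. For large $n_1$, it follows that with positive probability $\Omega_n$ holds for all $n\ge n_1$. In that case $C\subset\pi'\Lambda_p$ for all $\pi'\in\mathcal U$. As in the proof of Fact \ref{fact:pc}, almost surely on non-extinction some retained cube carries a copy of $\Lambda_p$ with this property. Countably many neighbourhoods $\mathcal U$ cover all the maps $\pi$ in the theorem.
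\end{proof}

\section{Invariant measures and invariant sets}\label{sec:inv}

\subsection{The entropy of the fibres}
In this section $(\omega_n,e_n)_{n\in\Z}$ is a stationary process with finitely many values, where $\omega_n\in\Z^d$. The $\omega_n$ are digits. The $e_n$ form an environment, which is needed only for Proposition \ref{prop:moran}. Let $\cE$ be the $\sigma$-algebra generated by all the $e_n$. Put
\[
\omega_1^n:=\omega_1\dots\omega_n,\qquad S_n:=S(\omega_1^n),\qquad Y_n:=\sum_{j\ge1}\omega_{n+j}L^{-j},
\]
so that $L^nY_0=S_n+Y_n$. Here $V$ may be any subspace, and $P_V$ is the orthogonal projection with kernel $V$.

We write $H$ for entropy, $I$ for mutual information, and $H_n(Z):=H(\lfloor L^nZ\rfloor)$, with the integer part taken in each coordinate. We often use that a variable with boundedly many possible values, given the others, contributes $O(1)$ to an entropy. Let $h:=H(\omega_1\mid\cE,\omega_{\le0})$ be the relative entropy of the digits. Its standard properties are
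\begin{equation}\label{eq:h}
\begin{gathered}
H(\omega_1^n\mid\cE,\omega_{\le0})=H(\omega_1^n\mid\cE,\omega_{>n})=nh,\\
H(\omega_1^n\mid e_1^n)=nh+o(n).
\end{gathered}
\end{equation}

Let $\cH_n=\cH_n(V)$ be generated by $\cE$, $\omega_{\le n}$ and $P_VY_n$. Note that $\cH_n=\cH_0\vee\sigma(\omega_1^n)$. Define
\[
\gamma(V):=H(\omega_1\mid\cH_0),\qquad g_n(V):=H(\omega_1^n\mid\lfloor P_VS_n\rfloor,e_1^n).
\]
Thus $H(\omega_1^n\mid\cH_0)=n\gamma(V)$. The quantity $g_n(V)$ makes sense for any random word, stationary or not.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If a random word is cut into blocks, then $g_n(V)$ is at most the sum of the corresponding quantities for the blocks, plus $O(1)$ for each block.
\item $g_n(V)/n\to\gamma(V)$.
\item If $V_i\to V$ and $n_i\to\infty$, then $\limsup g_{n_i}(V_i)/n_i\le\gamma(V)$.
\item $H_n(P_VY_0\mid\cE)=nh-g_n(V)+o(n)$, uniformly in $V$.
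\item $\gamma(U)\le\gamma(V)+\dim P_VU$ for every subspace $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\lfloor P_VS_n\rfloor$ and the digits before a block $w$, the vector $P_VS(w)$ is known up to $O(1)$. So (1) follows from the chain rule.

For (2), we have $n\gamma(V)\le g_n(V)+O(1)$, since $P_VY_0$ determines $P_VS_n$ up to $O(1)$. Conversely, by \eqref{eq:h}, adding $\cE$ and $\omega_{\le0}$ to the conditioning in $g_n(V)$ lowers it by $o(n)$. After doing so, cut the word into blocks of length $\ell$, and fix $j$. Each block that starts at least $j$ places before the end contributes at most
\[
H\big(\omega_1^\ell\mid\cE,\omega_{\le0},\lfloor L^jP_VY_0\rfloor\big)+O(1).
\]
This tends to $\ell\gamma(V)+O(1)$ as $j\to\infty$. Let $n$, $j$ and $\ell$ tend to infinity, in this order.

For fixed $\ell$ and large $i$ we have $g_\ell(V_i)\le g_\ell(V)+O(1)$, with a constant independent of $\ell$. So (3) follows from (1) and (2).

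For (4), note that $H(\lfloor P_VS_n\rfloor\mid e_1^n)=H(\omega_1^n\mid e_1^n)-g_n(V)$. Conditioning on $\cE$ lowers this by at most $I(\omega_1^n;\cE\mid e_1^n)=o(n)$.

Finally, $\gamma(U)\le\gamma(U+V)$ by definition. Given $\lfloor P_{U+V}S_n\rfloor$, the vector $\lfloor P_VS_n\rfloor$ has $O(L^{n\dim P_VU})$ possible values. Together with (2), this gives (5).
\end{proof}

\begin{theorem}\label{thm:fibre}
If the process is ergodic, then for every $V$ there is a rational subspace $W$ with $\gamma(V)=\gamma(W)-\dim P_VW$.
\end{theorem}

Call $V$ \emph{reduced} if $\gamma(U)<\gamma(V)$ for every proper subspace $U\subset V$.

\begin{proposition}\label{prop:step}
Suppose that the process is ergodic and that $V$ is reduced and not rational. Then there is $V^+\supset V$ with $\dim V^+=\dim V+1$ and $\gamma(V^+)=\gamma(V)+1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:fibre} assuming Proposition \ref{prop:step}]
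Call $U$ \emph{extremal} if equality holds in Lemma \ref{lem:basic}(5). The space $V$ itself is extremal. Every extremal space contains a reduced subspace with the same value of $\gamma$, and this subspace is again extremal. If it is not rational, Proposition \ref{prop:step} gives an extremal space whose value of $\gamma$ is larger by one. Since $\gamma\le h$, we reach a rational extremal space after finitely many steps.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}
Let $V$ be reduced, of dimension $q\ge1$. We show that $P_VY_0$ is almost invariant, in the sense of entropy, under the projections of the lattice points near $V$. If $V$ is not rational, these projections fill a segment.

We first show that repeated sums of points from one fibre fill $V$. The growth of entropy under convolution is an idea of Lindenstrauss, Meiri and Peres \cite{LMP}. The use of the central limit theorem at each scale follows Hochman \cite{Ho14,Ho15}.

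\begin{lemma}\label{lem:fill}
For every $\varepsilon>0$ there is an $R$ with the following property. If $\omega^{(1)},\dots,\omega^{(R)}$ are conditionally independent copies of $\omega$ given $\cH_0$, then for all large $n$
\[
H\big(S_n^{(1)}+\dots+S_n^{(R)}\mid\cH_0\big)\ge(q-\varepsilon)n.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_j$ be the conditional covariance matrix of $Y_j$ given $\cH_j$, and let $U_j\subset V$ be its range. These sequences are stationary. The law of total variance gives $L^2\Sigma_0\ge\EE(\Sigma_1\mid\cH_0)$, so $U_1\subset U_0$ almost surely. The two dimensions have the same law, so $U_1=U_0$. By ergodicity $U_0$ is almost surely a constant $U$. Then $P_UY_0$ is $\cH_0$-measurable, and hence $\gamma(U)=\gamma(V)$. As $V$ is reduced, $U=V$.

Given $\delta>0$, we can therefore choose $\sigma>0$ such that $\Sigma_0\ge\sigma$ on $V$ with probability at least $1-\delta$. Let $Z\in\R^q$ be the component of $\sum_iY_0^{(i)}$ in $V$, in orthonormal coordinates. Let $\mathcal G_j$ be generated by $\cH_0$ and the first $j$ digits of all the copies. Given $\mathcal G_j$, the vector $L^jZ$ is a constant plus a sum of $R$ independent uniformly bounded vectors, whose covariances are the $\Sigma_j^{(i)}$. With probability at least $1-2\delta$, at least half of these are at least $\sigma$ on $V$. On this event the covariance of $R^{-1/2}L^jZ$ lies in a fixed compact set of positive definite matrices.

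For a large integer $a$, every Gaussian vector $G$ with covariance in this set, and with any mean, satisfies $H_{a+1}(G)-H_a(G)\ge q-\delta$. This difference is the conditional entropy of one digit. So it is uniformly continuous in the law of $\lfloor L^{a+1}G\rfloor$, for the total variation distance. Take $R=L^{2b}$ with $b\ge a$ large. By the multivariate Berry--Esseen theorem, on the above event the same difference for $L^{j-b}Z$ is at least $q-2\delta$. Taking $j=i+b-a$, we get for every $i\ge0$
\begin{align*}
H\big(\lfloor L^{i+1}Z\rfloor\bigm|\lfloor L^iZ\rfloor,\cH_0\big)
&\ge H\big(\lfloor L^{i+1}Z\rfloor\bigm|\lfloor L^iZ\rfloor,\mathcal G_j\big)\\
&\ge(1-2\delta)(q-2\delta).
\end{align*}
Sum over $i<n$. The vector $\sum_iS_n^{(i)}$ determines $L^nZ$ up to $O(R)$, so the lemma follows for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:invariance}
Let $A_n\in\Z^d$ be a random vector, independent of the process, with $|A_n|\le L^n$ and $|P_VA_n|\le1$. Then
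\[
I(A_n;P_VY_0+P_VA_n\mid\cE)=o(n),
\]
uniformly over such $A_n$.
\end{lemma}

\begin{proof}
The whole proof is conditional on $\cE$, which we omit from the notation.

\emph{One step.} Let $\omega,\omega'$ be conditionally independent copies given $\cH_0$. Put $X:=P_VY_n$, $X':=P_VY_n'$ and $\Delta:=S_n-S_n'$. Then $X'=X+P_V\Delta$, and $X'$ has the same law as $X$. We have
\[
I(\Delta;X)\le I(\omega_1^n;X)+I\big((\omega')_1^n;X\mid\omega_1^n\big).
\]
The first term is $o(n)$ by \eqref{eq:h}. The word $\omega_1^n$ determines $P_VS_n'$ up to $O(1)$, and $H((\omega')_1^n\mid\omega)=n\gamma(V)$. So the second term is at most $g_n(V)-n\gamma(V)+O(1)$. By Lemma \ref{lem:basic}(2) and symmetry,
\begin{equation}\label{eq:indep}
I(\Delta;X)=I(\Delta;X')=o(n).
\end{equation}

\emph{A chain of steps.} Let $X^0$ have the law of $X$. Given the construction up to $X^j$, draw a new pair $(\omega,\omega')$ from its conditional law given $X=X^j$. Put $\Delta_{j+1}:=\Delta$ and $X^{j+1}:=X'$. With $D_j:=\Delta_1+\dots+\Delta_j$ we have $X^j=X^0+P_VD_j$, and every $X^j$ has the law of $X$. The Markov property gives
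\[
H(\Delta_1,\dots,\Delta_j\mid X^0)=jH(\Delta\mid X),\qquad H(\Delta_1,\dots,\Delta_j\mid X^j)=jH(\Delta\mid X').
\]
So by \eqref{eq:indep}, for each fixed $j$,
\begin{equation}\label{eq:chain}
I(D_j;X^0)=o(n),\qquad I(D_j;X^j)=o(n).
\end{equation}

\emph{Growth of entropy.} Fix $\varepsilon$ and take $R$ from Lemma \ref{lem:fill}. We use the inequality of Kaimanovich and Vershik \cite{KV}: if $D,Z_1,\dots,Z_R$ are independent and the $Z_i$ are identically distributed, then
\[
H(D+Z_1+\dots+Z_R)-H(D)\le R\big(H(D+Z_1)-H(D)\big).
\]
Condition on the copy $\omega$ drawn in step $j+1$. Then $D_j$ and $S_n'$ are independent. The first has its law given $X^j$, and the second has its law given $\cH_0$. Therefore
\[
H(D_{j+1})\ge H(D_j-S_n'\mid\omega)\ge\Big(1-\frac1R\Big)H(D_j\mid X^j)+\frac{(q-\varepsilon)n}R.
\]
By \eqref{eq:chain} and induction, there is a fixed $j$ such that $H(D_j\mid X^0)\ge(q-2\varepsilon)n$ for all large $n$.

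\emph{Conclusion.} Take $A_n$ independent of the chain. The lattice vector $D_j+A_n$ has norm $O(L^n)$ and lies at bounded distance from $V$. So it takes $O(L^{qn})$ values. Hence
\begin{align*}
I(A_n;X^j+P_VA_n)&\le I(A_n;X^0,D_j+A_n)\\
&=H(D_j+A_n\mid X^0)-H(D_j\mid X^0)\le2\varepsilon n+O(1).
\end{align*}
By stationarity, the left side is the quantity in the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Put $k:=d-q$. Choose standard basis vectors $b_1,\dots,b_k$ whose projections form a basis of $V^\perp$. As $V$ is not rational, some other standard basis vector $b_0$ satisfies $P_Vb_0=\sum\theta_iP_Vb_i$ with $\theta\notin\Q^k$. Dirichlet's theorem for $\theta$ gives vectors $u\in\Z^d$ for which $P_Vu$ is non-zero and arbitrarily small, and $|u|=O(|P_Vu|^{-k})$.

For such a $u$, define $m$ by $L^{-m-1}<|P_Vu|\le L^{-m}$. Let $J$ be uniform on $\{1,\dots,L^m\}$ and independent of the process. For large $m$, Lemma \ref{lem:invariance} applies to $A_n=Ju$ with $n=(k+2)m$. Writing $Z:=P_VY_0+JP_Vu$, we obtain
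\[
H_m(Z\mid\cE)\le H_m(Z\mid J,\cE)+I(J;Z\mid\cE)\le H_m(P_VY_0\mid\cE)+o(m).
\]
Let $V_u:=V+\R u$. The vector $\lfloor L^mZ\rfloor$ determines $L^mP_{V_u}Y_0$ up to $O(1)$. Together with $Y_0$, it also determines $J$ up to $O(1)$. So
\[
H_m(Z\mid\cE)\ge H_m(P_{V_u}Y_0\mid\cE)+m-O(1).
\]
By Lemma \ref{lem:basic}(4), $g_m(V_u)\ge g_m(V)+m-o(m)$. Pass to a sequence of vectors $u$ along which $m\to\infty$ and $V_u$ converges to some $V^+\supset V$. Parts (2) and (3) of that lemma give $\gamma(V^+)\ge\gamma(V)+1$, and part (5) gives equality.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:invmeas} and \ref{thm:invset} and of Proposition \ref{prop:moran}}

\begin{proof}[Proof of Theorem \ref{thm:invmeas}]
Let $(\omega_n)$ be the two-sided digit process of $\mu$, with a constant environment. The measure $\pi\mu$ is the image of an ergodic measure under the coding map of a self-similar system. So it is exact dimensional, by Feng and Hu \cite[Theorem 2.8]{FH}. By Lemma \ref{lem:basic}, its dimension is $\lim H_n(P_VY_0)/n=h-\gamma(V)$.

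For rational $W$, use integer coordinates on $\R^d/W$. Reduction modulo one changes $H_n(P_WY_0)$ by $O(1)$, so $h-\gamma(W)=h_W(\mu)$. Now apply Theorem \ref{thm:fibre} and Lemma \ref{lem:basic}(5).
\end{proof}

To treat individual slices, we magnify a large slice into a stationary process. This is an idea of Furstenberg \cite{Fu}, and the estimate is the one in Misiurewicz's proof of the variational principle.

\begin{lemma}\label{lem:limit}
Let $\Sigma$ be a one-sided subshift over a finite alphabet of pairs $(\omega,e)$, where $\omega\in\Z^d$. For infinitely many $n$, let $\cW_n$ be a non-empty set of words of length $n$ of $\Sigma$ on which $e_1^n$ and $\lfloor P_VS_n\rfloor$ are constant. Then there is an ergodic process supported on $\Sigma$ with
\[
\gamma(V)\ge\limsup_n\frac1n\log\#\cW_n.
\]
\end{lemma}

\begin{proof}
A uniform word in $\cW_n$ has $g_n(V)=\log\#\cW_n$. Read this word from a uniformly chosen place. Along a subsequence that realises the upper limit, the resulting laws converge to a stationary process on $\Sigma$. We extend it to a two-sided process.

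Apply Lemma \ref{lem:basic}(1) with blocks of length $\ell$, and average over the $\ell$ ways of placing the cuts. Conditional entropy is concave and continuous in the law of a block. So the upper limit is at most $(g_\ell(V)+O(1))/\ell$, computed for the limit process. Letting $\ell\to\infty$ bounds it by $\gamma(V)$.

The ergodic component is a function of the past. So $\gamma(V)$ is the average of its values on the components, and one of them has a value at least as large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invset}]
Let $\Sigma$ consist of all base $L$ expansions of points of $E$, with a constant environment. Consider an ergodic process on $\Sigma$ and a subspace $U$. The conditional law of $Y_0$ given $\cH_0(U)$ is carried by one slice $E\cap(z+U)$. By the ergodic theorem, it gives the cylinder $\omega_1^n$ mass $L^{-n\gamma(U)+o(n)}$ almost surely. Billingsley's lemma therefore gives $\gamma(U)\le\sigma_E(U)$.

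Conversely, apply Lemma \ref{lem:limit} for $U$ to sets $\cW_n$ of maximal size. Every slice parallel to $U$ is covered by $O(\#\cW_n)$ cubes of side $L^{-n}$. So we get an ergodic process whose $\gamma(U)$ is at least the upper box dimension of every such slice. Thus $\sigma_E(U)$ is the maximum of $\gamma(U)$ over the ergodic processes on $\Sigma$, for both notions of dimension. The formula follows from Theorem \ref{thm:fibre} and Lemma \ref{lem:basic}(5).

Let $V$ be totally irrational. If $W\cap V=\{0\}$, then $\sigma_E(W)\le\dim W=\dim\pi W$. For any other rational $W$ we have $\dim\pi W=k$. So the maximum is attained at $W=\{0\}$ or at $W=\R^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moran}]
We use the results of this section with base $N$. The sum in the proposition is linear in each $q_j$, and $N^r$ is an integer. So it is enough to consider $q_j=\mathbf 1_{e_j}$, where $e_j\subset\cS$ has at most $N^r$ elements. Let $\Sigma$ be the full shift on the pairs $(\omega,e)$, where $e$ is such a set and $\omega\in e$.

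The sequences in the sum give boundedly many values of $\lfloor P_V\sum_jS_jN^{n-j}\rfloor$. If the proposition fails, we therefore find sets $\cW_n$ as in Lemma \ref{lem:limit} with $\#\cW_n\ge(2f)^n$ for infinitely many $n$. So there is an ergodic process with $\gamma(V)\ge\log(2f)$.

For this process $h\le r$, since $\omega_1\in e_1$. Also $\gamma(\{0\})\le\log f$, since at most $f^n$ words $w\in\cS^n$ have the same value of $S(w)$. Take $W$ from Theorem \ref{thm:fibre}. If $W\cap V\ne\{0\}$, regularity gives $\gamma(V)\le h-r\le0$. Otherwise $\dim P_VW=\dim W$, and Lemma \ref{lem:basic}(5) gives
\[
\gamma(V)=\gamma(W)-\dim W\le\gamma(\{0\})\le\log f.
\]
Both cases contradict $\gamma(V)\ge\log(2f)$.
\end{proof}

\section{Appendix}

\subsection{Sponges that contain the $k$-dimensional faces of the cube}

\begin{proposition}\label{prop:skeleton}
Suppose that $\cD$ contains every digit with at least $d-k$ coordinates in $\{0,L-1\}$. Then every $\pi$ with totally irrational kernel has a doubly recurrent set.
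\end{proposition}

\begin{proof}
The space $V$ lies in no coordinate hyperplane. So it contains a vector $u$ of maximum norm $1/4$ with no zero coordinate. There is then a $\delta\in(0,1/4)$ such that every segment $[P,P+u]$ contains a point whose coordinates are all at distance at least $2\delta$ from $\Z$. Put $C:=\pi([\delta,1-\delta]^d)$.

Let $N=L^\ell$ be large and let $x\in C$. The polytope $\pi^{-1}(Nx)\cap[\frac12,N-\frac12]^d$ has diameter at least $\delta N$. So it has two vertices at distance greater than $2$. Each vertex $P$ has at least $d-k$ coordinates in $\{\frac12,N-\frac12\}$. The segment $[P,P+u]$ meets a cube $S+[2\delta,1-2\delta]^d$ with $S\in\{0,\dots,N-1\}^d$, and at least $d-k$ coordinates of $S$ lie in $\{0,N-1\}$. Hence $S\in\cD_\ell$ and $Nx-\pi S\in\inter C$. The two vertices give different vectors $S$.
\end{proof}

\begin{example}
Remove only the central one of the $27$ triadic cubes. For $p>9/26$, almost surely conditioned on non-extinction, the shadows of the resulting coin tossing sponge have interior points in all totally irrational directions at once. For $p<9/26$ all its shadows have area zero almost surely.
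\end{example}

The Menger sponge contains the edges of the unit cube but not its two-dimensional faces. So Proposition \ref{prop:skeleton} applies to its projections to lines, but not to its shadows.

\end{document}
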